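\documentclass[11pt,reqno]{amsproc}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,d}
\newcommand{\Lam}{\Lambda}

\title[A short construction of weak SQG solutions]
{A Short Construction of Weak Solutions\\ for SQG with Lorentz Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Constantin, Ignatova and Nguyen that
the inviscid surface quasi-geostrophic equation, in the plane or in a smooth
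bounded domain, has a global Hamiltonian-conserving weak solution for every
datum in $L^{4/3,2}$. Their high amplitude bounds are recovered in full. The
approximate solutions come from a globally Lipschitz ordinary differential
equation, and the datum is not smoothed. Concentration is excluded by dominated
convergence over pairs of level sets. The effect of the boundary is controlled
by the interior gradient estimate for nonnegative harmonic functions.
\end{abstract}

\maketitle

\section{Introduction and main result}

The surface quasi-geostrophic (SQG) equation describes the temperature at the
boundary of a rapidly rotating stratified fluid. It was put forward in
\cite{CMT} as a setting in which to study sharp fronts and a mechanism
resembling three-dimensional vortex stretching. Without dissipation it reads
\begin{equation}\label{eq:sqg}
 \partial_t\theta+u\cdot\nabla\theta=0,\qquad
 u=\nabla^\perp\Lam^{-1}\theta,\qquad \Lam=(-\Delta)^{1/2}.
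\end{equation}
A smooth solution is at each time a rearrangement of its datum, and its
Hamiltonian $\frac12\int\theta\Lam^{-1}\theta\dd x$ is constant.

The existence theory for weak solutions rests on these two invariants. Resnick
\cite{Resnick} treated data in $L^2$, Marchand \cite{Marchand} data in $L^p$
with $p>4/3$, and Constantin and H.~Q.~Nguyen \cite{CN} data in $L^2$ of a
bounded domain. Weak solutions of low regularity are in general not unique
\cite{BSV}, even with integrability slightly above $4/3$ \cite{BJN}. On the
torus, De Rosa, Latocca and Park \cite{DLP} reached the exponent $4/3$ and
obtained conservation of the Hamiltonian. They propagated equi-integrability
along a vanishing viscosity sequence; see \cite{DY} for generalized SQG.
Constantin, Ignatova and Q.-H.~Nguyen \cite{CIN} then constructed conservative
solutions in the plane and in bounded domains for data in $L^{4/3,2}$. They also
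showed that the Hamiltonian is not controlled by the $L^{4/3,q}$ norm if $q>2$.

In this paper we give a simpler proof of the main theorem of \cite{CIN}. No
result of that paper is used. Apart from textbook facts on Lorentz spaces and on
the heat and Laplace equations, we need only the $L^p$ boundedness of the Riesz
transforms, and that only in the plane.

\subsection{The equation and functional setting}

Throughout, $\Om$ is $\R^2$ or a smooth bounded domain in $\R^2$, and $\Delta$
carries Dirichlet conditions in the second case. We write $B_m=\{|x|<m\}$ and
$\delta(x)=\dist(x,\partial\Om)$, with $\delta=\infty$ in the plane. If $H_\Om$
is the heat kernel of $\Om$, the kernel of $\Lam^{-1}$ is
\[
 G(x,y)=\int_0^\infty H_\Om(s,x,y)\frac{ds}{\sqrt{\pi s}}.
\]
In the plane $G(x,y)=k(x-y)$, where $k(z)=(2\pi|z|)^{-1}$.

Let $d_f(\lambda)=|\{|f|>\lambda\}|$, let $f^*$ be the decreasing rearrangement
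of $|f|$, and put
\[
 f^{**}(s)=\frac1s\int_0^sf^*(r)\dd r=\sup_{|E|=s}\frac1s\int_E|f|\dd x,
 \qquad 0<s<|\Om|.
\]
The norm of $X=L^{4/3,2}(\Om)$ and the high amplitude modulus of \cite{CIN} are
\[
 \|f\|_X^2=\int_0^{|\Om|}s^{1/2}f^{**}(s)^2\dd s,
 \qquad \tau_M(f)=\|(|f|-M)_+\|_X .
\]
We recall from \cite[Chapter~4]{BS} that $X$ is separable and reflexive, that
$C_c^\infty(\Om)$ is dense in $X^*=L^{4,2}(\Om)$, and that
\begin{equation}\label{eq:norm}
 \|f\|_X^2\simeq\int_0^\infty\lambda\,d_f(\lambda)^{3/2}\dd\lambda .
\end{equation}
Since $f^{**}$ is nonincreasing,
$f^*(s)\le f^{**}(s)\lesssim s^{-3/4}\|f\|_X$. Hence, on sets of finite measure,
\begin{equation}\label{eq:local}
 \|f\|_{L^1(E)}\lesssim|E|^{1/4}\|f\|_X,\qquad
 \|f\|_{L^{6/5}(E)}\lesssim|E|^{1/12}\|f\|_X .
\end{equation}

For a symmetric kernel $J$ and a test function $\varphi$, set
\begin{align*}
 Q(J,f)&=\iint_{\Om\times\Om}J(x,y)f(x)f(y)\dd x\dd y,\\
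 J^\varphi(x,y)&=\tfrac12\bigl[\nabla_x^\perp J(x,y)\cdot\nabla\varphi(x)
 +\nabla_y^\perp J(x,y)\cdot\nabla\varphi(y)\bigr].
\end{align*}
Then $\|f\|_{\dot H^{-1/2}(\Om)}^2=\int_\Om f\Lam^{-1}f\dd x=Q(G,f)$, and
$Q(G^\varphi,\theta)$ is the symmetrized form of
$\int_\Om\theta\,u\cdot\nabla\varphi\dd x$, denoted by
$\mathcal N_\Om(\theta,\varphi)$ in \cite{CIN}. Both integrals converge
absolutely on $X$, by Proposition~\ref{prop:levels} and
Lemma~\ref{lem:kernels} below.

\begin{definition}[Weak solution]
We call
$\theta\in L^\infty_{\rm loc}([0,\infty);X)\cap C([0,\infty);\mathcal D'(\Om))$
a weak solution of \eqref{eq:sqg} with datum $\theta_0\in X$ when
\begin{equation}\label{eq:weak}
 \int_\Om\theta_0\,\varphi(0)\dd x
 +\int_0^\infty\left[\int_\Om\theta\,\partial_t\varphi\dd x
 +Q\bigl(G^{\varphi(t)},\theta(t)\bigr)\right]dt=0
\end{equation}
for all $\varphi\in C_c^\infty([0,\infty)\times\Om)$.
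\end{definition}

\subsection{Main theorem}

\begin{theorem}[Constantin, Ignatova and Nguyen \cite{CIN}]\label{thm:main}
Each $\theta_0\in X$ is the datum of a weak solution
$\theta\in C([0,\infty);X_{\rm w})\cap L^\infty(0,\infty;X)$ of \eqref{eq:sqg}
with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tau_M(\theta(t))\le\tau_M(\theta_0)$ for all $M\ge0$ and $t\ge0$.
\item There is a nondecreasing $\Phi:[0,\infty)\to[0,\infty)$, determined by
$\theta_0$, with $\Phi(\lambda)\to\infty$ as $\lambda\to\infty$ and
$1+\Phi(2\lambda)\le2(1+\Phi(\lambda))$, such that for all $t\ge0$
\[
 \int_0^\infty\lambda\bigl(1+\Phi(\lambda)\bigr)
 d_{\theta(t)}(\lambda)^{3/2}\dd\lambda
 \lesssim\int_0^\infty\lambda\,d_{\theta_0}(\lambda)^{3/2}\dd\lambda
 \simeq\|\theta_0\|_X^2 .
\]
\item $\|\theta(t)\|_{\dot H^{-1/2}(\Om)}=\|\theta_0\|_{\dot H^{-1/2}(\Om)}$ for
all $t\ge0$.
\end{enumerate}
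\end{theorem}

The proof also gives the pointwise bound $\theta(t)^{**}\le\theta_0^{**}$.

\subsection{Main ideas and organization}

We keep the general plan of \cite{CIN}: regularize the velocity law within the
Hamiltonian class, symmetrize as Delort \cite{Delort} and Schochet
\cite{Schochet} did for the Euler equations, and show that the diagonal and
spatial infinity contribute nothing in the limit. The displacement estimate in
Lemma~\ref{lem:tight} is also an idea of \cite{CIN}. The simplification comes
from three changes.

First, we work with level sets. The layer cake formula writes the interaction
energy as an integral over two amplitudes, and the integrand has a single
integrable majorant for all rearrangements of the datum. Absence of
concentration thus needs to be checked only for sets of finite measure, where it
is immediate. This replaces the Lorentz convolution inequality, the high
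amplitude decomposition and the localization estimates in $X$ used in
\cite{CIN}. The estimate is in the spirit of the layer cake proof of the
Hardy--Littlewood--Sobolev inequality \cite[Section~4.3]{LL}. For earlier uses
of rearrangement invariance against concentration, in the Euler equations, see
\cite[Section~4.2]{Lions} and \cite{LNT}.

Second, we use the harmonic extension to the cylinder $\Om\times\R$, which is a
familiar tool for the operator $\Lam$ \cite{CT}. The difference $k-G$ extends to
a nonnegative harmonic function there, so its gradient is bounded by the
function itself divided by $\delta$. This replaces the global gradient bounds
for $H_\Om$ and the cancellation estimate for $(\nabla_x+\nabla_y)H_\Om$ on
which \cite{CIN} relies.

Third, conservation of the regularized Hamiltonian requires only that the
regularized kernel be symmetric. We may therefore cut the kernel off near the
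boundary. The approximate problem becomes a globally Lipschitz equation for the
particle paths, as in the theory of mean field equations \cite{Dobrushin}, with
a vortex blob kernel of the type used in \cite{Krasny}. Neither boundary
regularity nor smoothing of the datum is needed.

Section~\ref{sec:estimates} proves the level set and harmonic function
estimates. The approximate solutions are built in Section~\ref{sec:approx}, and
their symmetrized equation is derived in Section~\ref{sec:sym}. We take the limit
in Section~\ref{sec:limit}.

\section{Level set and kernel estimates}\label{sec:estimates}

\subsection{The level set estimate}

The sets
\[
 S_m=\{(x,y)\in(\Om\cap B_m)^2:\ |x-y|>1/m\}
\]
increase to the complement of the diagonal in $\Om^2$.

\begin{proposition}\label{prop:levels}
Every $f\in X$ satisfies
\begin{equation}\label{eq:hls}
 \iint_{\Om^2}\frac{|f(x)f(y)|}{|x-y|}\dd x\dd y\lesssim\|f\|_X^2 .
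\end{equation}
Suppose that $d_{f_n}\le d_g$ for all $n$ and some $g\in X$, and that
\begin{equation}\label{eq:tight}
 \lim_{m\to\infty}\sup_n\bigl|\{|f_n|>\lambda\}\setminus B_m\bigr|=0
 \qquad\text{for each }\lambda>0 .
\end{equation}
Then
\begin{equation}\label{eq:noconc}
 \lim_{m\to\infty}\sup_n\iint_{\Om^2\setminus S_m}
 \frac{|f_n(x)f_n(y)|}{|x-y|}\dd x\dd y=0 .
\end{equation}
\end{proposition}

\begin{proof}
Among sets $F$ of given area, $\int_F|x-y|^{-1}dy$ is largest for the disc
centered at $x$, where it equals $2\sqrt{\pi|F|}$. Hence
\begin{equation}\label{eq:sets}
 \iint_{E\times F}\frac{dx\dd y}{|x-y|}\le4|E||F|^{1/2}.
\end{equation}
Let $d_f\le d:=d_g$ and $E_\lambda=\{|f|>\lambda\}$, so that
$|f|=\int_0^\infty\one_{E_\lambda}\dd\lambda$. For a symmetric set
$S\subset\Om^2$, Tonelli's theorem gives
\begin{equation}\label{eq:cake}
 \iint_S\frac{|f(x)f(y)|}{|x-y|}\dd x\dd y
 =2\iint_{0<\mu<\lambda}w_{f,S}(\lambda,\mu)\dd\mu\dd\lambda,
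\end{equation}
where $w_{f,S}(\lambda,\mu)$ is the integral of $|x-y|^{-1}$ over
$S\cap(E_\lambda\times E_\mu)$. By \eqref{eq:sets} and the inequality
$ab\le a^{3/2}+b^3$,
\begin{equation}\label{eq:majorant}
 \tfrac14w_{f,S}(\lambda,\mu)\le d(\lambda)\,d(\mu)^{1/2}
 \le\Bigl(\frac\lambda\mu\Bigr)^{3/4}d(\lambda)^{3/2}
 +\Bigl(\frac\mu\lambda\Bigr)^{3/2}d(\mu)^{3/2}.
\end{equation}
Integrate the first term on the right in $\mu\in(0,\lambda)$ and the second in
$\lambda\in(\mu,\infty)$. This shows that the right side has integral
$6\int_0^\infty\lambda\,d(\lambda)^{3/2}d\lambda\simeq\|g\|_X^2$ over
$\{0<\mu<\lambda\}$. The choice $g=f$, $S=\Om^2$ yields \eqref{eq:hls}.

Now take $f=f_n$ and $S=\Om^2\setminus S_m$. At a point of $S$ we have
$|x-y|\le1/m$, or $x\notin B_m$, or $y\notin B_m$. Therefore, by
\eqref{eq:sets},
\[
 w_{f_n,S}(\lambda,\mu)\le\frac{2\pi}m\,d(\lambda)
 +4|E_\lambda\setminus B_m|\,d(\mu)^{1/2}
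 +4|E_\mu\setminus B_m|\,d(\lambda)^{1/2}.
\]
By \eqref{eq:tight}, $\sup_nw_{f_n,S}(\lambda,\mu)\to0$ as $m\to\infty$ for each
fixed $(\lambda,\mu)$. This supremum obeys the integrable bound
\eqref{eq:majorant}, so \eqref{eq:noconc} follows from \eqref{eq:cake} by
dominated convergence.
\end{proof}

\subsection{The regular part of the kernel}

\begin{lemma}\label{lem:green}
We have $G(x,y)=k(x-y)-h(x,y)$, where $h\in C^\infty(\Om\times\Om)$ is symmetric
and
\begin{equation}\label{eq:h}
 0\le h(x,y)\le k(x-y),\qquad
 |\nabla_xh(x,y)|\le\frac{3k(x-y)}{\delta(x)} .
\end{equation}
\end{lemma}

\begin{proof}
In the plane $h=0$. Let $\Om$ be bounded. As a function of $(s,x)$, the
difference $H_{\R^2}-H_\Om$ solves the heat equation in $\Om$ with zero initial
value and with boundary value $H_{\R^2}$. The maximum principle gives
\begin{equation}\label{eq:heat}
 0\le(H_{\R^2}-H_\Om)(s,x,y)\le
 \sup_{0<r\le s}\frac{e^{-\delta(y)^2/(4r)}}{4\pi r}.
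\end{equation}
For points $p=(x,\xi)$ and $q=(y,\eta)$ of the cylinder $\Om\times\R$, define
\[
 v(s,p,q)=(H_{\R^2}-H_\Om)(s,x,y)\,
 \frac{e^{-(\xi-\eta)^2/(4s)}}{\sqrt{\pi s}},
 \qquad \widetilde h(p,q)=\int_0^\infty v(s,p,q)\dd s .
\]
Then $\partial_sv=\Delta_pv=\Delta_qv$. Since $H_\Om\ge0$, we have
$0\le v\le s^{-3/2}$, and \eqref{eq:heat} shows that $v\to0$ as $s\to0$, locally
uniformly in $(p,q)$. Thus $\widetilde h$ is continuous, and integration in $s$
gives $\Delta_p\widetilde h=\Delta_q\widetilde h=0$ in distributions. In
particular $\widetilde h$ is harmonic in $(p,q)$, and it is smooth by Weyl's
lemma.

The function $h(x,y)=\widetilde h((x,0),(y,0))$ is smooth, symmetric and
nonnegative. Off the diagonal it equals $k-G$, so $h\le k$. A nonnegative
harmonic function $U$ in a ball of radius $r$ in $\R^3$ satisfies
$|\nabla U|\le3U/r$ at the center. We apply this to
$\widetilde h(\cdot,(y,0))$ in the ball of radius $\delta(x)$ about $(x,0)$, and
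obtain $|\nabla_xh|\le3h/\delta(x)$.
\end{proof}

This is the only place where the smoothness of $\partial\Om$ is used. Since
\eqref{eq:heat} extends to every bounded open set by exhaustion with smooth
subdomains, our proof of Theorem~\ref{thm:main} applies to all such sets.

\section{Lagrangian approximation and uniform estimates}\label{sec:approx}

\subsection{The approximate flow and its Hamiltonian}

In the plane let $\chi_n=1$. In a bounded domain choose
$\chi_n\in C_c^\infty(\Om)$ with $0\le\chi_n\le1$ and $\chi_n=1$ on
$\{\delta\ge1/n\}$. Define
\[
 k_n(z)=\frac1{2\pi\sqrt{|z|^2+n^{-2}}},\qquad
 G_n(x,y)=\chi_n(x)\chi_n(y)\bigl[k_n(x-y)-h(x,y)\bigr],
\]
and $\theta_{0,n}=\theta_0\one_{B_n}$. We extend $G_n$ and $\theta_{0,n}$ by
zero to $\R^2\times\R^2$ and $\R^2$. Then $G_n$ is smooth and symmetric, each of
its derivatives is bounded, and $\theta_{0,n}\in L^1$ by \eqref{eq:local}.

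Consider the equation
\begin{equation}\label{eq:ode}
 \partial_tY_n(t,a)=\int(\nabla_x^\perp G_n)\bigl(Y_n(t,a),Y_n(t,b)\bigr)
 \theta_{0,n}(b)\dd b,\qquad Y_n(0,a)=a .
\end{equation}
As a function of $Y_n-\mathrm{id}$, the right side maps the Banach space
$C_b(\R^2;\R^2)$ to itself, with Lipschitz constant
$C\|\nabla^2G_n\|_{L^\infty}\|\theta_{0,n}\|_{L^1}$. Picard's theorem gives a
solution for all $t\ge0$. By \eqref{eq:ode}, $Y_n$ is the flow of
\[
 u_n=\nabla^\perp\psi_n,\qquad
 \psi_n(t,x)=\int G_n\bigl(x,Y_n(t,b)\bigr)\theta_{0,n}(b)\dd b .
\]
This field is continuous in $t$, smooth in $x$ with bounded derivatives, and
divergence-free. It vanishes outside $\Om$. Hence $Y_n(t,\cdot)$ is an
area-preserving diffeomorphism of $\Om$, and we may define $\theta_n$ by
\[
 \theta_n\bigl(t,Y_n(t,a)\bigr)=\theta_{0,n}(a).
\]
Then $\psi_n(t,x)=\int_\Om G_n(x,y)\theta_n(t,y)\dd y$, and
\begin{equation}\label{eq:dist}
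 d_{\theta_n(t)}=d_{\theta_{0,n}}\le d_{\theta_0},\qquad
 \|\theta_n(t)\|_X\le\|\theta_0\|_X .
\end{equation}
We compute the variation of the regularized Hamiltonian in the variables
$(a,b)$. By the symmetry of $G_n$,
\begin{equation}\label{eq:energy}
\begin{aligned}
 \frac d{dt}Q\bigl(G_n,\theta_n(t)\bigr)
 &=\frac d{dt}\iint G_n\bigl(Y_n(t,a),Y_n(t,b)\bigr)
 \theta_{0,n}(a)\theta_{0,n}(b)\dd a\dd b\\
 &=2\int(\nabla\psi_n\cdot\nabla^\perp\psi_n)\bigl(t,Y_n(t,a)\bigr)
 \theta_{0,n}(a)\dd a=0 .
\end{aligned}
\end{equation}

\subsection{Localization of level sets}

\begin{lemma}\label{lem:tight}
For each $t\ge0$, the sequence $f_n=\theta_n(t)$ satisfies \eqref{eq:tight}.
\end{lemma}

\begin{proof}
Only the plane needs an argument. The Fourier transform of $k_n$ is
$|\xi|^{-1}e^{-|\xi|/n}$, so
$u_n=e^{-\Lam/n}\nabla^\perp\Lam^{-1}\theta_n$. For $1<p<\infty$, the Riesz
transforms are bounded on $L^p(\R^2)$ and the Poisson semigroup $e^{-s\Lam}$ is
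a contraction \cite[Chapters~II and III]{Stein}. Marcinkiewicz interpolation
\cite[Chapter~4]{BS} and \eqref{eq:dist} give
$\|u_n(t)\|_X\lesssim\|\theta_0\|_X$, uniformly in $n$ and $t$.

The set $E=\{|\theta_0|>\lambda\}$ has finite measure, and
$\{|\theta_n(t)|>\lambda\}\subset Y_n(t,E)$. Since the flow preserves area,
\eqref{eq:local} implies
\[
 \int_E|Y_n(t,a)-a|\dd a\le\int_0^t\int_{Y_n(s,E)}|u_n(s,x)|\dd x\dd s
 \le Ct|E|^{1/4}\|\theta_0\|_X .
\]
A particle that starts in $B_{m/2}$ and ends outside $B_m$ has moved by at least
$m/2$. Chebyshev's inequality therefore gives
\[
 |Y_n(t,E)\setminus B_m|\le|E\setminus B_{m/2}|
 +\frac{2Ct}m|E|^{1/4}\|\theta_0\|_X .
\]
The right side does not depend on $n$ and tends to zero as $m\to\infty$.
\end{proof}

\section{The symmetrized equation}\label{sec:sym}

Let $\varphi\in C_c^\infty([0,\infty)\times\Om)$. We differentiate
$\int\varphi(t,Y_n(t,a))\theta_{0,n}(a)\dd a$ and return to Eulerian variables.
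The transport term is
$\iint\nabla_x^\perp G_n(x,y)\cdot\nabla\varphi(x)\,\theta_n(x)\theta_n(y)
\dd x\dd y$. Averaging it with the integral obtained by exchanging $x$ and $y$,
we find
\begin{equation}\label{eq:approxweak}
 \frac d{dt}\int_\Om\theta_n\varphi\dd x
 =\int_\Om\theta_n\partial_t\varphi\dd x
 +Q\bigl(G_n^{\varphi(t)},\theta_n(t)\bigr).
\end{equation}
The next lemma estimates the kernels in \eqref{eq:energy} and
\eqref{eq:approxweak}, in both geometries at once.

\begin{lemma}\label{lem:kernels}
Let $\varphi\in C_c^\infty(\Om)$, and let $n$ be so large that $\delta>1/n$ on
$\supp\varphi$. For $x\ne y$ in $\Om$,
\[
 |G_n(x,y)|\le k(x-y),\qquad |G_n^\varphi(x,y)|\le C_\varphi\,k(x-y),
\]
where $C_\varphi=\|\nabla^2\varphi\|_{L^\infty}
+3\|\nabla\varphi/\delta\|_{L^\infty}$. Moreover, $G_n\to G$ and
$G_n^\varphi\to G^\varphi$ pointwise off the diagonal, so the limits obey the
same bounds.
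\end{lemma}

\begin{proof}
Both $k_n$ and $h$ lie between $0$ and $k$, which gives $|G_n|\le k$. Since
$\nabla\chi_n=0$ on $\supp\varphi$, no derivative of the cutoff appears in
$G_n^\varphi$:
\begin{align*}
 2G_n^\varphi(x,y)=\chi_n(x)\chi_n(y)\Bigl[
 &\nabla^\perp k_n(x-y)\cdot\bigl(\nabla\varphi(x)-\nabla\varphi(y)\bigr)\\
 &-\nabla_x^\perp h(x,y)\cdot\nabla\varphi(x)
 -\nabla_y^\perp h(x,y)\cdot\nabla\varphi(y)\Bigr].
\end{align*}
For the first term we use $|z||\nabla k_n(z)|\le k(z)$ and the mean value
theorem, with $\varphi$ extended by zero to $\R^2$. For the other two we use
\eqref{eq:h} and the symmetry of $h$. Finally, $\chi_n\to1$ in $\Om$, while
$k_n\to k$ and $\nabla k_n\to\nabla k$ away from the origin. This proves the
convergence.
\end{proof}

By \eqref{eq:hls} and \eqref{eq:dist}, it follows that for such $\varphi$ and
$n$
\begin{equation}\label{eq:lip}
 \bigl|Q\bigl(G_n^\varphi,\theta_n(t)\bigr)\bigr|
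 \lesssim C_\varphi\|\theta_0\|_X^2,\qquad t\ge0 .
\end{equation}

\section{Compactness and proof of the main theorem}\label{sec:limit}

\subsection{Weak compactness}

Choose a countable subset of $C_c^\infty(\Om)$ that is dense in $X^*$. For each
$\zeta$ in this set, \eqref{eq:dist}, \eqref{eq:approxweak} and \eqref{eq:lip}
show that the functions $t\mapsto\int\theta_n(t)\zeta\dd x$, for large $n$, are
uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem they
converge locally uniformly along a subsequence, which we may take independent of
$\zeta$ and do not relabel. The bound \eqref{eq:dist} extends this convergence
to all $\zeta\in X^*$. Since $X$ is reflexive, there is
$\theta\in C([0,\infty);X_{\rm w})$ such that
\begin{equation}\label{eq:conv}
 \theta_n(t)\rightharpoonup\theta(t)\quad\text{in }X
 \qquad\text{for every }t\ge0 .
\end{equation}
We have $\theta(0)=\theta_0$ and $\|\theta(t)\|_X\le\|\theta_0\|_X$. As $X$ is
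separable, $\theta$ is strongly measurable, and so
$\theta\in L^\infty(0,\infty;X)$.

\subsection{Convergence of the quadratic forms}

\begin{lemma}\label{lem:quadratic}
Let $J_n$ be measurable kernels with $|J_n(x,y)|\le C|x-y|^{-1}$, and suppose
that $J_n\to J$ pointwise off the diagonal. Then
$Q(J_n,\theta_n(t))\to Q(J,\theta(t))$ for every $t\ge0$.
\end{lemma}

\begin{proof}
Write $f_n=\theta_n(t)$ and $f=\theta(t)$. Fix $m$ and let $V=\Om\cap B_m$. By
\eqref{eq:local} and \eqref{eq:conv}, $f_n\rightharpoonup f$ in $L^{6/5}(V)$.
The products $f_n(x)f_n(y)$ are bounded in $L^{6/5}(V^2)$. They converge weakly
to $f(x)f(y)$, because functions of the form $\alpha(x)\beta(y)$ span a dense
subspace of $L^6(V^2)$. The kernels $\one_{S_m}J_n$ are bounded by $Cm$, so they
converge strongly in $L^6(V^2)$. Thus
$Q(\one_{S_m}J_n,f_n)\to Q(\one_{S_m}J,f)$, and
\[
 \limsup_{n\to\infty}|Q(J_n,f_n)-Q(J,f)|
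 \le C\sup_n\iint_{\Om^2\setminus S_m}
 \frac{|f_n(x)f_n(y)|+|f(x)f(y)|}{|x-y|}\dd x\dd y .
\]
Let $m\to\infty$. The contribution of $f_n$ tends to zero by \eqref{eq:noconc},
whose hypotheses are \eqref{eq:dist} and Lemma~\ref{lem:tight}. That of $f$
tends to zero by \eqref{eq:hls} and dominated convergence.
\end{proof}

\subsection{The equation and the Hamiltonian}

Let $\varphi\in C_c^\infty([0,\infty)\times\Om)$. Integration of
\eqref{eq:approxweak} in time gives \eqref{eq:weak} with
$\theta_{0,n},\theta_n,G_n$ in place of $\theta_0,\theta,G$. At each fixed time
the integrand converges, by \eqref{eq:conv} and Lemmas~\ref{lem:kernels} and
\ref{lem:quadratic}. For large $n$ it is uniformly bounded, by \eqref{eq:dist}
and \eqref{eq:lip}, and it vanishes outside a fixed time interval. Dominated
convergence proves \eqref{eq:weak}.

Next we apply Lemma~\ref{lem:quadratic} with $J_n=G_n$, at times $t$ and $0$.
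Together with \eqref{eq:energy}, it gives
\[
 Q\bigl(G,\theta(t)\bigr)=\lim_{n\to\infty}Q\bigl(G_n,\theta_n(t)\bigr)
 =\lim_{n\to\infty}Q\bigl(G_n,\theta_n(0)\bigr)=Q(G,\theta_0).
\]
This is assertion (iii).

\subsection{The high amplitude bounds}

The map $r\mapsto(|r|-M)_+$ is convex and $1$-Lipschitz, and $\|\cdot\|_X$ is a
lattice norm. Hence $\tau_M$ is convex and continuous on $X$. The same is true
of the seminorm $f\mapsto f^{**}(s)$ for each $s$. These functionals are
therefore weakly lower semicontinuous. They also depend monotonically on $d_f$.
By \eqref{eq:dist} and \eqref{eq:conv},
\[
 \tau_M(\theta(t))\le\tau_M(\theta_0),\qquad
 \theta(t)^*\le\theta(t)^{**}\le\theta_0^{**}.
\]
The first inequality is (i). The second shows that $d_{\theta(t)}\le D$ for all
$t$, where $D$ is the distribution function of $\theta_0^{**}$ on $(0,|\Om|)$.
Since $\theta_0^{**}$ is nonincreasing, the layer cake formula gives
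\[
 I:=\int_0^\infty\lambda D(\lambda)^{3/2}\dd\lambda
 =\frac34\int_0^{|\Om|}s^{1/2}\theta_0^{**}(s)^2\dd s
 =\frac34\|\theta_0\|_X^2 .
\]
It remains to find a weight for the single integrable function
$\lambda D^{3/2}$. As in \cite{CIN}, we use the construction of de la Vall\'ee
Poussin. Choose $R_j>0$, $j\ge1$, with $R_{j+1}\ge2R_j$ and
$\int_{R_j}^\infty\lambda D^{3/2}d\lambda\le2^{-j}I$. Let $\Phi(\lambda)$ be the
number of $j$ with $R_j\le\lambda$. Then $\Phi$ is nondecreasing and unbounded,
and $\Phi(2\lambda)\le\Phi(\lambda)+1$, which implies the doubling inequality.
Moreover,
\[
 \int_0^\infty\lambda\bigl(1+\Phi(\lambda)\bigr)
 d_{\theta(t)}(\lambda)^{3/2}\dd\lambda
 \le I+\sum_{j\ge1}2^{-j}I=\frac32\|\theta_0\|_X^2 .
\]
In view of \eqref{eq:norm}, this is (ii), and Theorem~\ref{thm:main} is
proved.\qed

\end{document}
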